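\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OB}{\mathcal O}

\begin{document}
\title[Few critical points]{Four-manifolds which admit maps with few critical points into the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed oriented 4-manifold with indefinite intersection form admits a smooth map into $S^2$ with at most $20$ critical points, each of them a cone over a fibered link. For the other 4-manifolds the least number of such critical points is $0$, $1$ or $\infty$. This number is therefore universally bounded whenever it is finite. Moreover, a simply connected indefinite 4-manifold has such a map with at most one critical point and homologically nontrivial fiber if and only if it has a handle decomposition without 1-handles.

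\noindent MSC Class: 57R45, 57R70, 57K40, 57K33.
\end{abstract}
\maketitle

\section{Motivation}

Let $\varphi(M,N)$ be the least number of critical points of a smooth map $M\to N$. We consider closed oriented 4-manifolds $M$ and $N=S^2$. Following \cite{F2}, a \emph{singular fibration} is a map with finitely many critical points, each of which is a cone over a fibered link in $S^3$. The least number of critical points of such a map is denoted by $\varphi_s(M,S^2)$, so that $\varphi\leq\varphi_s$.

Most known examples are Lefschetz fibrations, possibly achiral. For instance, Etnyre and Fuller \cite{EF} constructed one on $M\sharp S^2\times S^2$ for every simply connected $M$. A fibration of this kind of genus $g$ has $\chi(M)+4g-4$ critical points, so it gives no uniform bound. More degenerate singularities can do better. Matsumoto found a map $S^4\to S^2$ with one critical point. He also found continuous torus fibrations, smooth outside one point, on manifolds with no 1-handles and at most one 3-handle (see \cite{Ma} and the account in \cite{F2}). In the other direction, Funar \cite{F2} showed that $\varphi_s(M,S^2)$ can be infinite and gave obstructions to its being $1$.

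The question whether the finite values of $\varphi$ are bounded in terms of the dimensions alone was raised in \cite{FPZ}. For 4-manifolds, Funar \cite[Section 1]{F2} asks when critical points can be merged, which manifolds have $\varphi_s=1$ (Problem 1.5 there), and which values occur for a given fundamental group.

The aim of this paper is to prove that the finite values of $\varphi_s(M,S^2)$ are bounded by a universal constant. We also characterize, in the simply connected case, the manifolds for which one critical point suffices with a homologically nontrivial fiber.

Our starting point is the method used by Funar and Pintea \cite{FP} in dimensions at least $6$, which develops \cite{F1,AHSS}. Surgery along sections turns a fibration into an open book. When the result is a sphere, the cone over it is a single critical point, and such local models can be glued to fibered pieces. In dimension $4$ we show that all the 2-handles of a manifold without 3-handles can be slid until they are attached along sections. This gives the result on one critical point. In general we first build a pencil, by matching open books with generalized Hopf links in a circle bundle. We then gather its critical values by a power map, and remove its base points by cut and paste.

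Several other ingredients are borrowed. Handles along sections appear in dimension $4$ in \cite{GK}. Placing a link on a fiber by adding tubes is Harer's device, and matching open books by means of overtwisted contact structures is due to Etnyre and Fuller (see \cite{EF} for both). Degree doubling of pencils is studied in \cite{AK}, and cables as plumbings in \cite{BEV}. Gathering critical values by composition is Belyi's idea \cite{Be}.

\section{Constructions of singular fibrations and statement of results}

Manifolds are smooth and oriented, $M$ is a closed connected 4-manifold, and $\nu F$ is a closed tubular neighborhood of a surface $F$.

\subsection{Fibered links and local models}
A \emph{block} is a compact 4-manifold $W$ with corners, together with a map $f:W\to D^2$ which has finitely many critical points, all interior. We require that $\partial W$ be the union of $f^{-1}(\partial D^2)$ and of solid tori on which $f$ is the projection $S^1\times D^2\to D^2$. The regular fibers are assumed connected, with nonempty boundary. Then $f/|f|$ is an open book on $\partial W$, and this open book determines $f$ near $\partial W$ up to isotopy. A block can thus be exchanged for any other block with the same boundary open book.

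A critical point is \emph{regular} if it is the only critical point in a neighborhood which is a block diffeomorphic to $B^4$, over a small disk of the target. The fiber of this block is the \emph{local fiber}. Every open book of $S^3$ bounds a block $B^4$ with at most one critical point, called its \emph{cone} (\cite{Lo}, \cite[Section 2.1]{FP}). An isolated critical point which is holomorphic in some chart, of either orientation, is regular by Milnor's fibration theorem. From now on all critical points are regular, and this is the precise meaning of a singular fibration. The fibers of a singular fibration $M\to S^2$ are connected \cite[Lemma 2.1]{F2}.

The following form of the clustering argument of \cite{AF} shows that it is enough to count critical values.

\begin{lemma}\label{merge}
If $M$ has a singular fibration over $S^2$ with $r$ critical values, then it has one with the same regular fiber and at most $r$ critical points.
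\end{lemma}
\begin{proof}
The preimage of a small disk $D$ around a critical value is a union of balls and of a product $G\times D$. Since the fiber is connected, we can join the balls in the pattern of a tree by products of $D$ with bands in $G$. The union is a block diffeomorphic to $B^4$. Replace its map by the cone over its boundary open book.
\end{proof}

\subsection{Cut and paste}\label{cut}
A \emph{section} of $F\times S^1$ is a closed curve which projects diffeomorphically onto $S^1$. The next lemma is the four-dimensional version of the construction in \cite[Section 2.3]{FP}.

\begin{lemma}\label{sections}
Let $C$ be obtained from $F\times D^2$ by attaching at least one 2-handle, along disjoint sections and with arbitrary framings. Then $\partial C$ has an open book whose binding consists of the belt circles and whose pages are the punctured fibers. If $M=C\cup B^4$, then $M$ has a singular fibration with fiber $F$ and at most one critical point.
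\end{lemma}
\begin{proof}
Write $S^2=D_\infty\cup D_0$ and project $F\times D_\infty$ onto $D_\infty$. Every framing of a section comes from an identification of its neighborhood with $S^1\times D^2$ which respects the projections to $S^1$. So the map extends over each handle $D_0\times D^2$ by the first projection. On $\partial C$ it is the map to $D_0$ defined by an open book. If $\partial C=S^3$, glue in the cone. The result is $M$ by Cerf's theorem $\Gamma_4=0$.
\end{proof}

A \emph{plumbing} of an open book means a positive Hopf plumbing along an arc of the page. A \emph{stabilization} is a finite sequence of plumbings. We use three standard operations on a block $W$ (see \cite{EF,Et}).
\begin{enumerate}
\item The boundary connected sum of two blocks, made along the solid tori, is a block. Its open book supports the connected sum of the two contact structures.
\item Every stabilization of the open book of $W$ is induced by another block structure on $W$.
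\item If a Weinstein handle of index $1$ or $2$ is attached to the contact structure supported by this open book, the result is a block whose open book supports the new contact structure. For index $2$ one first stabilizes to put the Legendrian attaching circle in a page.
\end{enumerate}
In each case $W$ survives, with its map, inside the new block. The new critical values can be chosen different from any given value.

\subsection{Pencils}\label{pencils}
A \emph{pencil} on $M$ is a map $f$ to $S^2=\CP^1$, defined outside a finite set of \emph{base points}, which has finitely many critical points and equals $y/x$ in a chart $(x,y)\in\C^2$ centered at each base point. A base point is \emph{positive} or \emph{negative} according to the orientation of its chart. Fibers are understood to contain the base points. They are connected, as one sees by blowing up.

We may compose a pencil with an orientation preserving diffeomorphism of $S^2$. To restore the local form at a base point, use an isotopy of this diffeomorphism to the identity, parametrized by the distance to the point.

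Let $L$ be a Hermitian holomorphic line bundle of degree $n>0$ on a closed Riemann surface $S$. A holomorphic section $\sigma$ of $L^k$ defines a function $v\mapsto\langle\sigma,v^{\otimes k}\rangle$ on the total space of $L^{-1}$, which we also call $\sigma$. Let $R(L)$ be the ruled surface obtained from $L^{-1}$ by adding a section at infinity. The normal bundle of this section is $L$.

Let now $h:\Sigma\to\CP^1$ be holomorphic of degree $n$, with $\infty$ as a regular value. Let $L_h$ be the pull-back of the line bundle of degree one, and let $\sigma_h$ be a section of $L_h$ vanishing on $h^{-1}(\infty)$. The function $\sigma_h$ on $L_h^{-1}$ has $n$ nodes, all on the zero section $\Sigma$. We call a pencil on $M$ \emph{adapted} to $\Sigma\subset M$ and $h$ if:
\begin{enumerate}
\item[(a)] near $\Sigma$ it is equivalent to $\sigma_h$ near the zero section, by orientation preserving diffeomorphisms of the source and the target;
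\item[(b)] the rest of the fiber through $\Sigma$ contains $n$ disjoint disks, each of which contains in its interior one of the nodes and one positive base point, and no other critical point or base point.
\end{enumerate}
For example, $\sigma_h$ is an adapted pencil on $R(L_h)$ with $n$ base points, all positive.

\subsection{Statement of results}
We say that $M$ is \emph{indefinite} if $b_2^+(M)>0$ and $b_2^-(M)>0$.

\begin{theorem}\label{main}
If $M$ is indefinite, then
\[\varphi(M,S^2)\leq\varphi_s(M,S^2)\leq 20.\]
\end{theorem}

\begin{theorem}\label{definite}
If $M$ is not indefinite, then $\varphi_s(M,S^2)\in\{0,1,\infty\}$.
\end{theorem}

\begin{corollary}
For every closed connected oriented 4-manifold $M$, the number $\varphi_s(M,S^2)$ is either infinite or at most $20$.
\end{corollary}

Since $M\sharp S^2\times S^2$ is always indefinite, the invariant of groups proposed in \cite[Section 1]{F2} is bounded as well:

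\begin{corollary}
Every finitely presented group is the fundamental group of a 4-manifold with $\varphi_s(M,S^2)\leq20$.
\end{corollary}

Our last result concerns \cite[Problem 1.5]{F2}.

\begin{theorem}\label{one}
For a simply connected indefinite $M$ the following are equivalent:
\begin{enumerate}
\item $M$ has a handle decomposition without 1-handles;
\item $M$ has a singular fibration over $S^2$ with at most one critical point and homologically nontrivial fiber.
\end{enumerate}
In this case every primitive class of square zero is the fiber class of such a fibration.
\end{theorem}

The $K3$ surface has a handle decomposition without 1-handles \cite{GS} and is not a bundle over $S^2$. Hence $\varphi(K3,S^2)=1$, whereas its elliptic Lefschetz fibration has $24$ critical points.

\begin{remark}
We do not claim that the constant $20$ is optimal. We also do not decide which definite manifolds have finite $\varphi_s$, nor whether the first condition of Theorem \ref{one} always holds.
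\end{remark}

\section{Proofs of Theorems \ref{definite} and \ref{one}}

\subsection{Proof of Theorem \ref{definite}}
Let $f:M\to S^2$ be a singular fibration with regular fiber $F$. By Lemma \ref{merge} we may assume that its critical values are distinct. Since $F\cdot F=0$, the class $[F]$ is torsion. The Euler class of $\ker df$ extends over the critical points and takes the value $\chi(F)$ on $[F]$. So $F$ is a torus.

Let $X$ be the complement of a neighborhood of a regular fiber. It lies over a disk $D$. As the Poincar\'e dual of $[F]$ vanishes rationally, the exact sequence of $(M,X)$ gives a nonzero class $u\in H^1(X;\Q)$. Choose disjoint paths from a regular value to the critical values, and transport the local fibers along them to connected subsurfaces $F_i\subset F$. Up to homotopy, $X$ is $F$ with the $F_i$ coned off. Thus $u$ is nonzero on $F$ and vanishes on every $F_i$. It follows that each $F_i$ lies in an annulus $A_i$ whose core generates the kernel of $u$ on $H_1(F;\Z)$.

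Now $X$ is the fiber sum of the preimages of small disks around the critical values, and the $i$-th summand is a product outside $A_i$. After changing the identifications of the fibers by isotopies, we may assume that the $A_i$ are disjoint. Then $X$ is the union of $(F\setminus\bigcup A_i)\times D$ and of disjoint blocks with fibers $A_i$, each having one critical point.

Compose the map of each of these blocks with a diffeomorphism of $D$ which is the identity near $\partial D$ and moves the critical value to the center. Interpolate to the identity in the product region next to $\partial A_i$. This creates no critical points. The new map has one critical value, and Lemma \ref{merge} applies. \qed

\subsection{Proof of Theorem \ref{one}}
Assume (2). If there is no critical point, then $M$ is an $S^2$-bundle over $S^2$ and (1) holds. Otherwise the complement of $\nu F$ is $X=B^4\cup(G\times D^2)$, where $G$ is the complement of the local fiber in $F$. So $H_1(X)\cong H_1(G,\partial G)$ is free abelian. On the other hand there is an exact sequence
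\[H_2(M)\to\Z\to H_1(X)\to0,\]
in which the first map is intersection with $F$ and is nonzero. Hence $H_1(X)=0$ and $G$ consists of disks. Thus $X$ is $B^4$ with 2-handles, and $\nu F$ adds only handles of index at least $2$. This proves (1).

Assume (1), and let $e$ be a primitive class of square zero. Such classes exist, since the form is indefinite and unimodular.

We use the following observation. Write $\nu F=F\times I\times J$, where $I$ and $J$ are intervals, and let $F'\subset F\times I$ be obtained from $F$ by adding a trivial tube. Then $F\times I$ is a collar of $F'$ with one 3-dimensional 2-handle on each side. Hence $\nu F$ is $\nu F'$ with two 2-handles, attached along curves in fibers of $F'\times S^1$. If we attach only the handle along the meridian of the tube, we get $\nu F$ with a 1-handle.

\emph{Step 1: $M$ is the union of some $\nu F$ with $[F]=e$, of 2-handles, and of $B^4$.} Turn the decomposition upside down, so that there are no 3-handles and one 4-handle. After handle slides, $e$ is the class of a single 2-handle. Write the union of the 0- and 1-handles as $H\times J$, where $H$ is a 3-dimensional handlebody, and isotope the attaching circle of this 2-handle into one end $H\times\{1\}$. It is null-homologous there and bounds a Seifert surface $P$. Its framing is the Seifert framing, because $e^2=0$.

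The 2-handle together with $\nu P\times J$ is a neighborhood $F\times D^2$ of a surface in the class $e$. Since $H$ is obtained from $\nu P$ by handles of index $1$ and $2$, the manifold $M$ is obtained from $\nu F$ by such handles and a 4-handle. By the observation, we can trade each 1-handle for a tube on $F$ and a 2-handle.

\emph{Step 2: one of the 2-handles is attached along a section.} Add a trivial tube, so that one attaching circle is a nonseparating curve $a$ in a fiber. Choose $\eta:F\to S^1$ which restricts to a diffeomorphism on $a$, and rotate the trivialization of $\nu F$ by $\eta$. In the new trivialization $a$ is a section $s$. By Lemma \ref{sections}, attaching this handle gives a manifold whose boundary has an open book. The other handles are attached along a link $\Lambda$ in this boundary.

\emph{Step 3: the other attaching circles lie in pages.} A page collapses onto a graph, so $\Lambda$ can be isotoped off a page and the binding. We may then assume that $\Lambda$ lies in $F\times I\times\{1\}\subset\partial\nu F$, where $s$ is vertical. Project $\Lambda$ generically to $F$, with all crossings away from the projection of $s$. Add a trivial tube at each crossing, so that $\Lambda$ lies on the new surface $F'$.

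In $\partial\nu F'$ the curve $s$ is still a section. Both $\Lambda$ and the attaching circles of the new 2-handles lie in fibers. After attaching the handle along $s$, all the remaining circles lie in pages, and we push them to distinct pages.

\emph{Step 4: all attaching circles are sections.} Tilt each of these circles so that it is positively transverse to the pages except on a short arc. Choose this arc next to the region of the page which meets the binding. Drag it along the page to the binding and push it across, as in Alexander's braiding theorem. The two sides of the finger can be tilted positively. The circle now goes once around the binding, transversely to the pages.

The fingers of different circles lie in disjoint families of pages. Their tips are made at distinct points of the binding, closer to it than the rest of the link. So this is an isotopy of the whole link, which turns it into a union of disjoint sections of $F'\times S^1$. Lemma \ref{sections} gives (2), with fiber class $e$. \qed

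\section{Construction of an adapted pencil}

This section is devoted to the following statement.

\begin{proposition}\label{exist}
If $M$ is indefinite, there exist integers $n,k\geq1$, a surface $\Sigma\subset M$ of genus at least $2$, a map $h:\Sigma\to\CP^1$ of degree $n$ with four branch values, and a pencil adapted to $\Sigma$ and $h$ which has $k^2n$ base points, all positive.
\end{proposition}

\subsection{Preliminaries on Hopf links in circle bundles}\label{hopf}
Let $L\to S$ be as in Section \ref{pencils}, and let $Y$ be the boundary of the unit disk bundle of $L^{-1}$. A holomorphic section $\sigma$ of $L^k$ with simple zeros defines an open book $\OB_k$ on $Y$. Its binding consists of $kn$ circle fibers, and its fibration is $\arg\sigma$. Such sections form a connected set, so $\OB_k$ is well defined up to isotopy. We fix $k_0\geq2$ such that $L^k$ is very ample for $k\geq k_0$.

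A connection with nowhere vanishing curvature is a contact structure $\xi$ on $Y$, whose Reeb flow is the circle action. This flow is positively transverse to the pages and tangent to the binding, so $\OB_k$ supports $\xi$.

We use Waldhausen's theorem \cite{Wa} that two open books with the same oriented binding are isotopic if their pages are homologous relative to the binding. It shows that a plumbing does not depend on the side of the page on which the band is placed. Indeed, the band can be pushed through the page without meeting the binding, and the two surfaces agree outside a ball. Two plumbings of the same open book can therefore be made together, on opposite sides. By iteration we obtain:
\begin{enumerate}
\item[($*$)] If $\OB'$ and $\OB''$ arise from $\OB$ by $r$ and $s$ plumbings, then some open book arises from $\OB'$ by $s$ plumbings and from $\OB''$ by $r$ plumbings.
\end{enumerate}

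\begin{lemma}\label{double}
Let $k\geq k_0$ and let $a$ be any properly embedded arc in the page $P$ of $\OB_k$. Then $\OB_{2k}$ is a stabilization of the plumbing of $\OB_k$ along $a$.
\end{lemma}
\begin{proof}
Define $\OB_{2k}$ by a small perturbation of $\sigma^2$. Its binding consists of two circle fibers near each component of $\partial P$. The fiber framing exceeds the page framing by $k$. So this binding bounds the following surface $T$. Take $P\times\{0\}$ and $P\times\{1\}$ in a thin product neighborhood of $P$. Join them by $2k$ positive half-twisted bands at each boundary circle, placed just outside $P\times[0,1]$. Away from $\partial P$, both $T$ and the page of $\OB_{2k}$ are two parallel copies of $P$, so they are homologous. It remains to show that $T$ is obtained from $P$ by plumbings, the first of which is along $a$.

We first construct a simple branched cover $p:P\to D^2$, of degree $2k$ on each boundary circle, such that $a$ is a lift of a path from a branch value to $\partial D^2$. A connected surface with boundary has a simple branched cover onto $D^2$ with any prescribed positive boundary degrees of sum at least $2$. To see this, write each boundary cycle as a product of transpositions, and add pairs of equal transpositions to connect the cover and to raise its genus. Apply this to $P$ cut along $a$. If $a$ joins two boundary circles, give the merged circle degree $4k$. Otherwise give each of the two new circles degree $k$. Regluing along $a$ amounts to adding one branch value, whose transposition we choose to split the $4k$-cycle in halves or to merge the two $k$-cycles. This gives $p$.

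Let $*\in\partial D^2$ be the end of the path. We place the half-twisted bands at the points of $p^{-1}(*)$. Complete the path to a system $\gamma_1,\ldots,\gamma_r$ of disjoint paths from $*$ to all the branch values, numbered in the order in which they leave $*$, with the given path as $\gamma_1$. We may take this order to be from left to right or from right to left. Each $\gamma_j$ has a lift $a_j$ which joins two distinct points of $p^{-1}(*)$, and $a_1=a$.

Let $Q_j$ be a regular neighborhood in $P$ of $p^{-1}(*)\cup a_1\cup\cdots\cup a_j$. Let $T_j\subset T$ be the union of $P\times\{0\}$, $Q_j\times\{1\}$ and the half-twisted bands. Then $T_0$ is isotopic to $P$, the surface $T_r$ is isotopic to $T$, and $T_j$ is $T_{j-1}$ with a band along $a_j\times\{1\}$.

Each half-twisted band has an inner edge, which faces $P\times[0,1]$, and an outer edge. At both of its ends $a_j$ is extreme among $a_1,\ldots,a_j$, and on the same side, since $p$ preserves orientation. Choose the order of the paths so that this is the side of the inner edge. Slide the two feet of the new band down the inner edges. As $T_{j-1}$ misses $P\times(0,1)$, the band can be lowered at the same time, until it lies just above an arc of $P\times\{0\}$ isotopic to $a_j$. Thus $T_j$ is obtained by plumbing an annulus to $T_{j-1}$ along this arc. The annulus is isotopic to the union of two parallel strips along $a_j$ and of two positive half-twisted bands. This is a positive Hopf band.
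\end{proof}

\begin{lemma}\label{cofinal}
Let $k\geq k_0$. If $\OB$ arises from $\OB_k$ by $r$ plumbings, then $\OB_{2^rk}$ is a stabilization of $\OB$.
\end{lemma}
\begin{proof}
By Lemma \ref{double}, $\OB_{2k}$ is a stabilization of the result of the first plumbing. By ($*$), some stabilization of $\OB$ arises from $\OB_{2k}$ by $r-1$ plumbings. Conclude by induction on $r$.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}
We need three results of contact topology.
\begin{enumerate}
\item[(C1)] Every contact structure on a closed 3-manifold is supported by an open book. Two open books which support isotopic contact structures have a common stabilization (\cite{Gi}, see \cite{BHH} for a detailed proof).
\item[(C2)] Every homotopy class of plane fields contains exactly one isotopy class of overtwisted contact structures \cite{El}.
\item[(C3)] Let $K$ be a connected almost complex 4-dimensional cobordism, built from $\partial_-K$ by handles of index $1$ and $2$. Let $\xi_-$ be an overtwisted contact structure on $\partial_-K$ homotopic to the complex tangencies. Then $K$ has a Weinstein structure with negative boundary $\xi_-$, whose positive boundary is overtwisted and homotopic to the complex tangencies (\cite[Theorem 5.1]{CE}, see also \cite[Theorem 2.2]{EM}).
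\end{enumerate}

\emph{Step 1: the surfaces.} The intersection form contains classes $e,e'$ of square zero with $e\cdot e'>0$. Put $A=e+e'$ and $B=e-e'$, so that $A\cdot B=0$ and $A^2=-B^2=n_0>0$. Let $d$ be large and put $n=d^2n_0$. Resolving the intersections of $d$ push-offs of a connected surface in the class $B$ gives a connected surface $\Sigma$ in the class $dB$, of genus $n/2+O(d)$.

Let $c$ be the first Chern class of a spin$^c$ structure $\mathfrak s$. Twisting $\mathfrak s$ by $B$ changes $c\cdot\Sigma$ by $\pm2dn_0$, and adding a trivial tube lowers $\chi(\Sigma)$ by $2$. After adding fewer than $dn_0$ tubes we can therefore arrange that
\begin{equation}\label{adjS}
c\cdot\Sigma=\chi(\Sigma)-n.
\end{equation}
The genus $g$ of $\Sigma$ still satisfies $2\leq g<n$. Let $\alpha$ be an $n$-cycle and $\beta$ a $(g+1)$-cycle in the symmetric group on $n$ letters. The cover of $\CP^1$ with monodromies $\alpha,\alpha^{-1},\beta,\beta^{-1}$ around four finite points has genus $g$. This defines $h$, and we identify $\nu\Sigma$ with a disk bundle in $L_h^{-1}$.

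Represent $dA$ by a connected surface $F_0$, made disjoint from $\Sigma$ by tubing along arcs of $\Sigma$. Take a handle decomposition of the cobordism from $\partial\nu\Sigma$ to $\partial\nu F_0$ without 0- and 4-handles. Twisting $\mathfrak s$ by multiples of $A$ preserves \eqref{adjS}. So we may assume that $c\cdot F_0=\chi(F_0)+n-2s$, where $s\geq1$ is at least the number of 3-handles. Add cancelling pairs so that there are exactly $s$ of them.

Let $F$ be obtained from $F_0$ by adding tubes along the cocores of the 3-handles. Then $F\cdot F=n$ and
\begin{equation}\label{adjF}
c\cdot F=\chi(F)+n.
\end{equation}
Let $D_1,\ldots,D_s$ be the meridian disks of the tubes, and let $C$ be a regular neighborhood of $F\cup D_1\cup\cdots\cup D_s$. It is also the union of $\nu F_0$ and the 3-handles. Hence the closure $K$ of $M\setminus(C\cup\nu\Sigma)$ is built from $\partial\nu\Sigma$ by handles of index $1$ and $2$.

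\emph{Step 2: an overtwisted boundary for $C$.} Choose a complex structure on $F$ and a line bundle $L$ of degree $n$ on it. Identify $\nu F$ with the neighborhood $\{|v|\geq1\}$ of the section at infinity in $R(L)$. Let $W$ be the exterior of $F$ in $M$. Its boundary is the contact manifold $(Y,\xi)$ of Section \ref{hopf}.

The disks $D_j$ meet $Y$ in curves $a_j$, which lift homologically independent disjoint curves of $F$. After adding a closed 1-form on $F$ to the connection, we may assume that the $a_j$ are Legendrian. The direction of the $j$-th tube gives a normal field to $D_j$ which is tangent to $F$ along the boundary. So the framing of $a_j$ defined by $D_j$ is its contact framing.

Let $\Lambda_j$ be a Legendrian stabilization of $a_j$. For $\Lambda_j$, the framing defined by $D_j$ is the contact framing plus one. Thus $Y'=\partial(M\setminus C)$ is the result of contact $(+1)$-surgery on the $\Lambda_j$, and carries a contact structure $\xi'$. The region between $Y'$ and $Y$ is a Weinstein cobordism from $\xi'$ to $\xi$, with belt circles $\Lambda_j$ (see \cite{DGS}). The structure $\xi'$ is overtwisted. Indeed, a parallel Legendrian copy of $a_1$ bounds a disk in $Y'$ which induces its contact framing.

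This cobordism and the complex structure of $\nu F$ give an almost complex structure on $C$ which induces $\xi'$. The group $H^2(C;\Z)\cong\Z$ is detected by $F$. By \eqref{adjF}, the associated spin$^c$ structure is the restriction of $\mathfrak s$. By \eqref{adjS} the same holds for the complex structure of $\nu\Sigma$.

\emph{Step 3: a block structure on $W$.} These two almost complex structures are given by nowhere vanishing positive spinors of $\mathfrak s$. Extend them generically over $M$ and enclose the zeros in a ball of $K$. Let $W_1\cong\nu\Sigma$ be the boundary connected sum of $\nu\Sigma$ and this ball. We obtain an almost complex structure outside $W_1$.

The function $\sigma_h$ makes $\nu\Sigma\cong\{|v|\leq1,\ |\sigma_h|\leq\delta\}$ into a block. Its open book supports the contact structure $\xi_\Sigma$ given by a connection, which is homotopic to the complex tangencies. The complex tangencies of $\partial W_1$ differ from those of $\partial\nu\Sigma$ only in a ball. By (C2) they are homotopic to $\xi_\Sigma\sharp\zeta$, for some overtwisted contact structure $\zeta$ on $S^3$. Take the cone over an open book supporting $\zeta$, and form its boundary connected sum with $\nu\Sigma$. This makes $W_1$ a block whose open book supports $\xi_\Sigma\sharp\zeta$.

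By (C3) and (C2), the region between $\partial W_1$ and $Y'$ is a Weinstein cobordism from $\xi_\Sigma\sharp\zeta$ to $\xi'$. With Step 2, the whole of $W$ is obtained from $W_1$ by Weinstein handles. By Section \ref{cut}, $W$ is a block whose open book supports $\xi$. By (C1) and Lemma \ref{cofinal}, we may stabilize it until this open book is $\OB_k$, for some $k\geq k_0$.

In this construction we keep the new critical values different from the value $0$ taken on $\Sigma$. We also begin by making $n-1$ plumbings in $W_1$ which connect the $n$ boundary circles of the fiber of $\nu\Sigma$. Then the complement of $\Sigma$ in the fiber of $W_1$ over $0$ is connected and contains the boundary of this fiber.

\emph{Step 4: closing up.} Let $\sigma$ be a section of $L^k$ which defines $\OB_k$. For small $\delta$, the function $\sigma$ on $V=\{|v|\leq1,\ |\sigma|\leq\delta\}$ has the same boundary behavior as a block with open book $\OB_k$. Replace $V$ by $W$ in $R(L)$. We get $M$, with a map which equals $\sigma/u^k$ near $F$, where $u=1/v$. Outside $W$ and $F$ it is a submersion.

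Choose a section $\sigma'$ of $L^k$ with no zero in common with $\sigma$. For $|u|\leq1$ replace the map by
\[\frac{\sigma}{u^k+\varepsilon\rho(|u|)\sigma'},\]
where $\rho=1$ on $[0,1/3]$ and $\rho=0$ on $[2/3,1]$. For small $\varepsilon$ there are no critical points with $1/3\leq|u|\leq1$. For $|u|\leq1/3$ the map is holomorphic. It has $k^2n$ transverse base points, given by $\sigma=0$ and $u^k=-\varepsilon\sigma'$. Its critical points there are given by $u=0$ and $d(\sigma'/\sigma)=0$. They are isolated and have nonzero values. So we have a pencil which satisfies (a).

Its fiber over $0$ is connected and has no critical points besides the $n$ nodes. By the last paragraph of Step 3, the complement of $\Sigma$ in this fiber is connected. It contains all the $k^2n\geq n$ base points, so (b) holds. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Gathering the critical values}

\begin{lemma}\label{power}
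Let $f$ be a pencil with $N\geq1$ base points, all positive. For every sufficiently large $m$, the same manifold has a pencil with $m^2N$ base points, all positive, and at most five critical values. If $f$ is adapted to $\Sigma$ and $h$, then so is the new pencil.
\end{lemma}
\begin{proof}
After composing with a diffeomorphism of $S^2$, we may assume that all critical values are $m$-th roots of unity, and that $f=1$ on $\Sigma$. Write $f=s_0/s_1$, where $s_0,s_1$ are sections of a Hermitian line bundle which equal $y,x$ in the charts at the base points. Let $F_i=\{s_i=0\}$. Rescale the sections and the charts so that the sets $T_i=\{|s_i|\leq2\}$ are thin tubular neighborhoods of the $F_i$ without critical points. They then meet exactly in the polydisks $\{|x|,|y|\leq2\}$. Choose retractions $T_i\to F_i$ which are the coordinate projections in the charts.

There is a branched cover $h_0:F_0\to\CP^1$ which has a pole of order $m$ at each base point, no other poles, and two finite branch values. Indeed, take a bipartite graph which cuts $F_0$ into $N$ disks, each containing one base point. It defines a cover branched over three points, with one pole in each face, whose order is half the number of sides. A pendant edge added inside a face raises this order by one. So all orders can be made equal to any large $m$. We arrange that $h_0=x^{-m}$ on the disks $\{|x|\leq3\}$ of $F_0$, and extend $h_0$ to $T_0$ by the retraction. Define $h_1$ on $T_1$ in the same way.

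Let $\rho=1$ on $[0,1]$ and $\rho=0$ on $[2,\infty)$. Put
\[t_0=\rho(|s_0|)\,h_0s_1^m,\qquad t_1=\rho(|s_1|)\,h_1s_0^m,\qquad
f_\delta=\frac{s_0^m+\delta t_0}{s_1^m+\delta t_1}.\]
In the polydisks $t_0=\rho(|y|)$ and $t_1=\rho(|x|)$, so the $t_i$ are smooth sections. We list the critical points of $f_\delta$ for small $\delta>0$.

Where $|s_0|,|s_1|\geq1$, the map $f_\delta$ is close to $f^m$, and equals it near the critical points of $f$. These are its only critical points there, and their value is $1$.

Where $|s_0|,|s_1|\leq1$, we have $f_\delta=(y^m+\delta)/(x^m+\delta)$. In each polydisk it has $m^2$ transverse base points and one critical point, the origin, with value $1$.

Where $|s_0|\leq1\leq|s_1|\leq2$, we have $f_\delta=(y^m+\delta)/(x^m+\delta\rho(|x|))$. This is a submersion in the variable $y$ when $y\neq0$, and in the variable $x$ when $y=0$.

Where $|s_0|\leq1$ and $|s_1|\geq2$, we have $f_\delta=f^m+\delta h_0$. Here $f$ and the retraction are local coordinates. So the critical points are those of $h_0$ on $F_0$. They are isolated and locally holomorphic, and they take two values.

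The remaining regions are symmetric to the last two and give two more values. Thus there are at most five critical values.

Finally, $t_0=t_1$ wherever $|s_0|=|s_1|$. So the fiber of $f$ over $1$ is contained in the fiber of $f_\delta$ over $1$, and $f_\delta=f^m$ near $\Sigma$. Each disk in (b) now contains $m$ base points and the origin of a polydisk. A smaller disk contains the node and just one of these base points, and misses the origin.
\end{proof}

\subsection{Exchanging the neighborhood of $\Sigma$}
Let $\Sigma$ and $h$ be as in Proposition \ref{exist}. Let $\bar h$ be the complex conjugate of $h$, which is holomorphic on the conjugate surface, and put $R=R(L_{\bar h})$.

\begin{lemma}\label{exchange}
Suppose that $M$ has a pencil $f$ adapted to $\Sigma$ and $h$, and that $R$ has a pencil $f'$ adapted to its zero section and $\bar h$. Suppose that each has $N$ base points, all positive, and at most five critical values. Then $M$ has a pencil with $N-n$ positive and $N-n$ negative base points and at most $18$ critical values.
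\end{lemma}
\begin{proof}
\emph{A normal form.} Let $U\subset\C^2$ be the ball of radius $r_0>1$ about the origin. Consider the lines $\ell_t=\{x=1+ty\}$ through $q=(1,0)$, where $\ell_\infty=\{y=0\}$. The parameter $t$ makes the blow-up of $U$ at $q$ a disk bundle over $\CP^1$. For $\lambda>0$ let $U_\lambda$ be its pull-back by $\lambda h$. This is a disk bundle over $\Sigma$ with Euler number $-n$. It covers the blow-up, with branching along four disks in lines $\ell_t$ with $t=O(\lambda)$.

We claim that, for any $r_0$ and all small $\lambda$, after composing $f$ with a diffeomorphism of $S^2$ there is an embedding $U_\lambda\subset M$ on which $f=y/x$.

Consider first $U_1$. The coordinates $(x-1)/x$ and $y/x$ at $q$ identify the function $y/x$ near $\Sigma$ with $\sigma_h$. So (a) gives the embedding near $\Sigma$, and the charts give it near the $n$ base points. Extend it to diffeomorphisms from the $n$ lifts of $\ell_\infty\cap U$ onto the disks in (b). Away from the nodes and base points both maps are submersions, so the embedding extends to a neighborhood of $\Sigma$ and these disks. For small $\lambda$ this neighborhood contains the preimage of the ellipsoid $|x|^2+|y/\lambda|^2\leq r_0^2$. Rescaling $y$ and $f$ proves the claim.

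Apply the same argument to $f'$, with the roles of $x$ and $y$ exchanged. We get $U'_\lambda\subset R$, constructed from the lines $\ell'_t=\{y=1+tx\}$ and the cover $\lambda\bar h$, on which $1/f'=y/x$.

\emph{A connecting shell.} Let $Z=S^3\times[-1,1]$, with the Hopf map $\phi=y/x$ on each level. Identify the two ends of $Z$ radially with collars of the boundaries of the two balls. We construct an annulus in $Z$ which joins $\ell_0$ to $\ell'_0$.

Put $w=re^{i\theta}$. Let $\gamma_r(\theta)$ be the radial projection to $S^3$ of
\[e^{-i\theta}\bigl(a(r)+b(r)w,\ w\,(a(r)/4+b(r)w)\bigr).\]
Here $a$ and $b$ are cut-off functions. The function $a$ equals $1$ for $r\leq r_1$ and $0$ for $r\geq2r_1$. The function $b$ equals $0$ for $r\leq1/(2r_1)$ and $1$ for $r\geq1/r_1$. The constant $r_1$ is large, and we take $r_0$ much larger.

For $r<1/2$ the argument of the first coordinate is strictly monotone in $\theta$, of degree $-1$. For $r>1/4$ that of the second is strictly monotone, of degree $1$. So every $\gamma_r$ is an embedded circle. For large $r$ it is the projection of $(1,w)\in\ell_0$. For small $r$ it is the projection of $(4/w,1)\in\ell'_0$. The trace of this isotopy is the required annulus $\mathcal A\subset Z$.

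Where $a=b=1$, the restriction of $\phi$ to $\mathcal A$ is
\[\frac{w(w+1/4)}{w+1},\]
which has two simple critical points. Elsewhere it is $C^1$-close to $w$ or to $w/4$ in logarithmic coordinates, and so it is an immersion.

Choose a tubular neighborhood $\mathcal A\times D$ of $\mathcal A$, with coordinate $t\in D$, as follows. Near the two ends, $\mathcal A\times\{t\}$ lies in $\ell_t$ and in $\ell'_{\bar t}$ respectively. This is possible because both families of circles have linking number one, while $\theta$ gives the complex orientation at the first end and the opposite one at the second. Near each of the two critical points we require
\[\phi=\text{const}+z^2+t\qquad\text{or}\qquad\phi=\text{const}+z^2+\bar t,\]
where $z$ is a coordinate on $\mathcal A$. This is possible because $\phi$ is a submersion, so that $\phi-\text{const}-z^2$ is a normal coordinate to $\mathcal A$. After shrinking $D$, the map $\phi$ is an immersion on each $\mathcal A\times\{t\}$ away from $z=0$.

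Take $\lambda$ so small that the branch values of $\lambda h$ lie in $D$. Let $\widetilde Z\to Z$ be the $n$-fold branched cover which is $\mathrm{id}\times\lambda h$ over $\mathcal A\times D$ and is trivial elsewhere. The critical points of the lift of $\phi$ are given by $z=0$ and $dh=0$. They are isolated, and holomorphic in suitable charts. They take at most $2\cdot4=8$ values.

\emph{Gluing.} The ends of $\widetilde Z$ agree with collars of $\partial U_\lambda$ and $\partial U'_\lambda$. The maps $f$, $\phi$ and $1/f'$ therefore fit together on
\[M'=(M\setminus\operatorname{int}U_\lambda)\cup\widetilde Z\cup\overline{(R\setminus\operatorname{int}U'_\lambda)},\]
where the bar means that the orientation is reversed. This pencil has $N-n$ base points of each sign and at most $5+8+5$ critical values.

Since $\mathcal A$ is the trace of an isotopy, $\widetilde Z$ is a product cobordism. The last piece of $M'$ is a disk bundle of Euler number $-n$ over a surface of genus $g\geq2$, and so is $U_\lambda$. Any diffeomorphism between their boundaries is isotopic to a fiber-preserving one \cite{Wa}, and hence extends over the disk bundles. Thus $M'$ is diffeomorphic to $M$.
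\end{proof}

\subsection{Cancelling the base points}
The next lemma generalizes the way in which Matsumoto's fibration of $S^4$ arises from the suspension of the Hopf map.

\begin{lemma}\label{cancel}
If $M$ has a pencil with $r$ critical values and equally many positive and negative base points, then it has a singular fibration with at most $r+2$ critical values.
\end{lemma}
\begin{proof}
Pair the positive base points with the negative ones by disjoint arcs in a regular fiber. Remove small balls around the base points and glue the boundary spheres in pairs, by the identity in the charts. We obtain a singular fibration on the connected sum of $M$ with copies of $S^1\times S^3$. The arcs close up to disjoint circles $c_j$ in a fiber. Each $c_j$ meets the corresponding glued sphere once and misses the others.

Over a small disk $D$ of regular values, $c_j$ has a neighborhood $A_j\times D$, where $A_j$ is an annulus. Replace it by the block with annular fiber which has one positive and one negative Lefschetz critical point, both with the core as vanishing cycle. The total monodromy is trivial, so the boundaries match. We use the same two critical values for all $j$.

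The new block is $S^1\times B^3$ with two 2-handles attached along parallel cores, with framings $-1$ and $+1$. So it is $D^2\times S^2$, and we have performed surgery on $c_j$. A neighborhood of the union of $c_j$ and its sphere is a punctured $S^1\times S^3$, and the surgery turns it into a ball (see \cite{LP}). The resulting manifold is therefore $M$.
\end{proof}

\subsection{End of the proof}
Proposition \ref{exist} gives an adapted pencil on $M$ with $k^2n$ base points. The ruled surface $R$ has the adapted pencil $\sigma_{\bar h}$, with $n$ base points. For large $m$, apply Lemma \ref{power} to the first pencil with exponent $m$ and to the second with exponent $km$. Both new pencils have $k^2m^2n$ base points and at most five critical values.

Lemmas \ref{exchange} and \ref{cancel} now give a singular fibration $M\to S^2$ with at most $20$ critical values. By Lemma \ref{merge}, there is one with at most $20$ critical points. \qed

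\end{document}
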